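\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Tracking Efimov resonances from broad to narrow Feshbach resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near a broad Feshbach resonance, the van der Waals length sets the positions of Efimov resonances \cite{Efimov,Berninger,JWang,YWang}. An experiment in $^6$Li-$^{133}$Cs found an Efimov resonance at a much more negative scattering length when the Feshbach resonance is narrow, and suggested that this outward shift is a general trend \cite{Johansen}. Numerical models give shifts of both signs \cite{Schmidt,Langmack,Kraats1,Secker}. Here we prove that, in two-channel models with arbitrary masses and finite-range interactions, all Efimov resonances move outward with decreasing resonance strength if and only if the closed-channel molecule cannot bind the third atom. For narrow resonances we include such binding through an exact solution, and we derive the complete first-order correction to the three-body parameter at any mass ratio. For Li-Cs the trend in this limit survives any atom-molecule scattering length. The corrections are of order unity at the Feshbach resonance used in the experiment, including those omitted from the best existing calculation.
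\end{abstract}

\maketitle

The strength $s_\mathrm{res}$ of a Feshbach resonance defines a length $R^*=\bar a/s_\mathrm{res}$, where $\bar a=0.956\,r_\mathrm{vdW}$ and $r_\mathrm{vdW}$ is the van der Waals length \cite{ChinRMP}. Johansen \textit{et al.} located a Li-Cs-Cs Efimov resonance at $a_-=-2{,}050(60)~a_0$ near the broad Feshbach resonance at 889 G, and at $-3{,}330(240)~a_0$ near the narrow one at 893 G, where $a_0$ is the Bohr radius \cite{Johansen}. An outward shift was later measured in $^{39}$K as well \cite{Chapurin}. Several numerical models of identical bosons show this trend \cite{Schmidt,Langmack,Kraats1}, while models with other spin structures reverse it \cite{Secker,Kraats2}. Exact results are available for $R^*\to\infty$ with all other interactions neglected, both for identical bosons \cite{Petrov,Gogolin,Mora} and for mixtures \cite{Tignone,Endo}. Short-range corrections to this limit have been described for identical bosons by formulas with fitted constants \cite{WDE}. For the 893 G resonance itself, Li \textit{et al.} obtained $a_-=-3{,}600~a_0$ from a numerical model which includes a neighboring Feshbach resonance but no Cs-Cs interaction \cite{Li}.

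In this Letter, we establish when the trend holds and how the narrow limit is approached. We first give a necessary and sufficient condition for the trend, which covers every Efimov state and the entire range of $s_\mathrm{res}$. We then solve the narrow limit with a direct atom-molecule interaction of any strength. Finally, we obtain all corrections of first order in $s_\mathrm{res}$, with no fitted constants. Derivations are given in the Methods.

We consider two identical bosons of mass $M$ and a third atom of mass $m$ at zero total angular momentum. We use units $\hbar=2\mu=1$, where $\mu=mM/(m+M)$. The Hamiltonian is
\begin{equation}
H=\begin{pmatrix}H_o & gW\\ gW^\dagger & H_c+\Delta\end{pmatrix}.
\label{H}
\end{equation}
Here $H_o$ describes three atoms in the open channel. It contains a boson-boson potential with scattering length $a_\mathrm{BB}$, an interspecies background potential with scattering length $a_\mathrm{bg}$ and no bound state, and any three-body force. The operator $H_c$ describes the relative motion of one boson and the closed-channel molecule, including their direct interaction. The coupling $W$ breaks up the molecule with a finite-range form factor. The detuning $\Delta$ sets the interspecies scattering length $a$, and $g$ sets $R^*$. We compare Feshbach resonances which differ only in $g$. Equation (\ref{H}) also describes three identical bosons, and it includes the model of Ref. \cite{Schmidt}.

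After the open channel is eliminated, a trimer at the three-atom threshold satisfies
\begin{equation}
(A+R^*H_c)f=-xf,\qquad x=\frac{1}{a_\mathrm{bg}-a},
\label{eig}
\end{equation}
where $f$ is the atom-molecule wave function. The operator $A$ contains all open-channel physics, and it depends on neither $a$ nor $R^*$. The Efimov resonances thus lie at $a_-^{(n)}=a_\mathrm{bg}-1/x_n$, where $-x_1\le-x_2\le\dots$ are the negative eigenvalues of an operator linear in $R^*$. If the trimer can decay into a boson-boson dimer such as Cs$_2$, we define the positions by the Hermitian part of $A$. We require that $A$ be bounded, which excludes a resonance of the background exactly at threshold (see Methods).

Our first result follows from this structure. \textit{If $H_c$ has no bound state, every $a_-^{(n)}$ becomes strictly more negative as $s_\mathrm{res}$ decreases. If $H_c$ has $N$ bound states of negative energy, the first $N$ resonances instead move in to $a_\mathrm{bg}$ as $s_\mathrm{res}\to0$.} In both cases the rate of the shift obeys the sum rule
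\begin{equation}
\frac{dx_n}{dR^*}=-\frac{\langle f_n|H_c|f_n\rangle}{\langle f_n|f_n\rangle},
\label{sum}
\end{equation}
and $x_1$ is a convex function of $R^*$.

Changing the masses, the form factor, or the open-channel potentials therefore cannot reverse the trend. The inward shifts found in Refs. \cite{Secker,Kraats2} require either binding in the closed channel or physics beyond Eq. (\ref{H}). Equation (\ref{sum}) is of the same Hellmann-Feynman type as the zero-range relations of Ref. \cite{Werner}, and it gives the measured shift a direct meaning. If the two Li-Cs Feshbach resonances are taken to differ only in $R^*$, by about $770~a_0$ \cite{Johansen,Li}, the data imply a mean atom-molecule energy of about $2\pi\hbar\times80$ kHz, averaged over that interval.

To quantify the shift, we take the interspecies coupling to have zero range. We define an angle $\nu$ by $\sin\nu=M/(M+m)$, and set
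\begin{equation}
K_\nu(z)=\frac{2\sin\nu z}{z\cos(\pi z/2)\sin2\nu},\qquad
\kappa=\frac{2\nu}{\sin2\nu}-1.
\label{K}
\end{equation}
The Efimov period is $\lambda=e^{\pi/s_0}$, where $K_\nu(is_0)=1$. With no interspecies background potential, and with all other potentials repulsive, each resonance satisfies
\begin{equation}
|a_-^{(n)}|\ge\left(\frac{n\pi}{\kappa}\right)^2R^*.
\label{bound}
\end{equation}
The outward shift is then unbounded. For the Li-Cs mass ratio, the right side is $0.77\,n^2R^*$.

Real atom-molecule potentials have bound states, so we next allow an arbitrary short-range interaction in $H_c$, with scattering length $a_\mathrm{am}$. We take $R^*$ to be large compared with the potential ranges, $|a_\mathrm{bg}|$, and $|a_\mathrm{BB}|$, but place no restriction on $a_\mathrm{am}/R^*$. Our second result is the exact Efimov ladder in this limit. For $|a_-|\gg R^*$,
\begin{align}
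a_-&=-R^*\lambda^k\,e^{(\delta-2\theta)/s_0},\label{ladder}\\
\cot\delta&=\frac{R^*}{Ca_\mathrm{am}}+\frac{\tanh\pi s_0}{\pi}\ln\frac{R^*}{b},\label{cot}\\
C&=\frac{2\kappa\coth\pi s_0}{\cos\nu}.\label{C}
\end{align}
Here $k$ is an integer, and $b$ is a short-range length independent of $R^*$. The phase $\theta$, given in Eq. (\ref{theta}), depends only on the mass ratio. Setting $\delta=0$ gives the known narrow limit \cite{Endo}. A dependence on a short-range scattering length was anticipated in Ref. \cite{WDE}; Eq. (\ref{cot}) gives its exact form, including a logarithm absent there.

For real $a_\mathrm{am}$ and $b$, these equations imply
\begin{equation}
\frac{d\ln|a_-|}{d\ln R^*}\ge1-\frac{\sqrt{1+\Lambda^2}-\Lambda}{2s_0},
\label{slope}
\end{equation}
where $\Lambda=\pi^{-1}\tanh(\pi s_0)[\ln(R^*/b)-1]$. Equality holds at one value of $a_\mathrm{am}$. Thus \textit{the ladder moves outward for every $a_\mathrm{am}$ if and only if $\Lambda>1/(4s_0)-s_0$.} Any mixture meets this condition at sufficiently small $s_\mathrm{res}$. For Li-Cs, where $s_0=1.983$, it reads $R^*>0.008\,b$ and holds throughout the narrow regime.

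Our third result treats the three interactions together when their scattering lengths are small compared with $R^*$. Let $R_e=-r_e/2=R^*+O(r_\mathrm{vdW})$, where $r_e$ is the effective range at the Feshbach resonance. To first order in $s_\mathrm{res}$, the ladder is
\begin{align}
a_-={}&-R_e\lambda^ke^{-2\theta/s_0}\nonumber\\
&\times\left[1+\frac{c_\mathrm{bg}a_\mathrm{bg}+c_\mathrm{BB}a_\mathrm{BB}+c_\mathrm{am}a_\mathrm{am}}{R_e}\right].
\label{first}
\end{align}
The coefficients are positive and depend only on the mass ratio. With $\nu'=\pi/4-\nu/2$, they are $c_\mathrm{am}=C/s_0$ and
\begin{align}
c_\mathrm{bg}&=\int_{-\infty}^{\infty}\left|1-K_\nu(\tfrac12+is)\right|^2w(s)\,ds,\label{cbg}\\
c_\mathrm{BB}&=\frac{1}{\sin\nu'}\int_{-\infty}^{\infty}\left|K_{\nu'}(\tfrac12+is)\right|^2w(s)\,ds,\label{cBB}
\end{align}
where
\begin{equation}
w(s)=\frac{\sinh2\pi s_0}{2s_0\,(\cosh2\pi s+\cosh2\pi s_0)}.
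\label{w}
\end{equation}
Inelastic atom-molecule collisions make $a_\mathrm{am}$ complex. The Efimov inelasticity parameter is then $\eta=C|\mathrm{Im}\,a_\mathrm{am}|/R_e$, which fixes the coefficient of the $1/|r_e|$ law found in Ref. \cite{WDE}.

For Li-Cs, the leading factor in Eq. (\ref{first}) gives a ladder containing $a_-=-10.8\,R_e$. Table \ref{table1} lists the corrections at 893 G, for which we use the two-body parameters of Ref. \cite{Li}. Although $s_\mathrm{res}=0.05$ is small, none of the corrections is. Reference \cite{Li} estimated the influence of the Cs-Cs interaction at 20\% or less, in part because $a_\mathrm{BB}\ll|r_e|$. We find that the relevant parameter is $3.5\,a_\mathrm{BB}/R_e\approx1.2$. The atom-molecule interaction has a still larger coefficient. For $|a_\mathrm{am}|=100~a_0$, comparable to the Cs-Cs van der Waals length, its contribution falls below 20\% only at $s_\mathrm{res}\lesssim0.007$.

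\begin{table}[h]
\caption{First-order corrections to the Efimov ladder for the Li-Cs Feshbach resonance at 893 G, where $R_e=770~a_0$ \cite{Li}. The background value includes the wing of the 843 G resonance. The value of $a_\mathrm{am}$ is not known to us, and $\pm100~a_0$ only illustrates the sensitivity. Entries of order unity show that the expansion has not converged; they are not predicted shifts.}
\begin{center}
\begin{tabular}{c r r r}
\hline
Length & Value ($a_0$) & Coefficient & Term in Eq. (\ref{first})\\
\hline
$a_\mathrm{bg}$ & $-65$ & 6.5 & $-0.55$\\
$a_\mathrm{BB}$ & $260$ & 3.5 & $1.2$\\
$a_\mathrm{am}$ & $\pm100$ & 12.4 & $\pm1.6$\\
\hline
\end{tabular}
\end{center}
\label{table1}
\end{table}

Taken together, these results turn the trend suggested in Ref. \cite{Johansen} into a law with sharp conditions. Without closed-channel binding, it holds for all Efimov states at all $s_\mathrm{res}$. With such binding, it holds for the excited ladder of a narrow resonance under the criterion following Eq. (\ref{slope}). We have not settled the case of closed-channel binding at intermediate $s_\mathrm{res}$, and our model omits spin exchange with the third atom. Nor do we predict the value $-3{,}330~a_0$, since this resonance has $|a_-|/R_e\approx4$ and the corrections in Table \ref{table1} are large. Their size indicates that a controlled calculation must include the Cs-Cs and Cs-LiCs interactions. A test of the narrow limit itself calls for a Li-Cs Feshbach resonance about ten times narrower.

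\section*{Methods}

\noindent\textbf{Threshold equation.} The operator $W$ replaces the molecule by an atom pair with relative wave function $\chi(r)$ and symmetrizes the bosons. Let $H_2$ be the interspecies background Hamiltonian, with zero-energy solution $\psi_0\to1-a_\mathrm{bg}/r$. We normalize $\chi$ so that $\int\chi\psi_0\,d^3r=1$, and define $\sigma(E)=\langle\chi|(E-H_2)^{-1}|\chi\rangle$. The zero-energy two-body $T$ matrix is
\begin{equation*}
4\pi a=4\pi a_\mathrm{bg}-\frac{g^2}{\Delta+g^2\sigma(0)}.
\end{equation*}
Hence $x=R^*\Delta+4\pi\sigma(0)$ with $R^*=4\pi/g^2$, in agreement with the standard definition of $R^*$ \cite{ChinRMP}.

For three atoms at zero energy, the first row of Eq. (\ref{H}) gives the open-channel wave function in terms of $f$. The second row becomes
\begin{equation*}
(H_c+\Delta+g^2\Sigma)f=0,\qquad\Sigma=W^\dagger(i0-H_o)^{-1}W.
\end{equation*}
Multiplying by $R^*$ yields Eq. (\ref{eig}) with $A=4\pi[\Sigma-\sigma(0)]$, which contains neither $g$ nor $\Delta$.

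At relative momentum $p$, the atom-molecule kinetic energy is $q^2$, where $q=p\cos\nu$. When the atom is far from the molecule, $A$ reduces to $4\pi[\sigma(-q^2)-\sigma(0)]$, which is non-negative since $H_2\ge0$. The continuum of $A+R^*H_c$ thus begins at zero, and the eigenvalues $-x_n$ lie below it.

Let $H_0$ be the three-atom kinetic energy. If $H_o\ge\epsilon H_0$ for some $\epsilon>0$, then $0\le-\Sigma\le\epsilon^{-1}W^\dagger H_0^{-1}W$. The last operator is bounded because $\int|\chi(k)|^2k^{-2}d^3k$ is finite, so $A$ is bounded and Hermitian. If $H_o$ has an open atom-dimer channel, we assume that $\Sigma$ is bounded and keep its Hermitian part, as in the $K$-matrix definition of a resonance. The anti-Hermitian part gives an isolated resonance a width at first order, and affects its position only at second order.

\noindent\textbf{Direction of the shift.} Suppose that $H_c$ has no bound state, so that $\langle f|H_c|f\rangle>0$ for all $f\neq0$. Let $R_1^*<R_2^*$, and let $S$ be the span of the first $n$ eigenvectors of $A+R_2^*H_c$. Since $S$ has finite dimension, $\langle f|H_c|f\rangle\ge h$ for some $h>0$ and all normalized $f$ in $S$. For these $f$,
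\begin{equation*}
\langle f|A+R_1^*H_c|f\rangle\le-x_n(R_2^*)-(R_2^*-R_1^*)h.
\end{equation*}
By the min-max principle \cite{Reed}, the $n$th eigenvalue is at most the largest expectation value on any $n$-dimensional subspace. Hence $x_n(R_1^*)>x_n(R_2^*)$.

Conversely, suppose that $H_c$ has eigenvalues $-E_1\le\dots\le-E_N<0$. The same principle gives $|x_n-R^*E_n|\le\|A\|$ for $n\le N$ and large $R^*$. Therefore $x_n\to\infty$ and $a_-^{(n)}\to a_\mathrm{bg}$. Equation (\ref{sum}) is the Hellmann-Feynman theorem for a nondegenerate eigenvalue. Finally, $x_1$ is the maximum over normalized $f$ of $-\langle f|A+R^*H_c|f\rangle$, and a maximum of linear functions is convex.

\noindent\textbf{Zero-range equation.} With zero-range coupling and no potentials, Eq. (\ref{eig}) takes the form \cite{Endo}
\begin{equation}
(x+q+R^*q^2)f(p)=\int\!\frac{d^3p'}{2\pi^2}\frac{f(p')}{p^2+p'^2+2\sin\nu\,\mathbf p\cdot\mathbf p'}.
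\label{STM}
\end{equation}
We integrate over angles and set $\phi=p^2f$ and $t=\ln(R^*q)$. This gives
\begin{equation}
(L+e^t+xR^*e^{-t})\phi=0,\qquad L=1-K_\nu,
\label{line}
\end{equation}
where the operator $K_\nu$ is convolution with
\begin{equation}
\frac{1}{\pi\sin2\nu}\ln\frac{\cosh t+\sin\nu}{\cosh t-\sin\nu}.
\label{kernel}
\end{equation}
For $|\mathrm{Re}\,z|<1$, it multiplies $e^{-zt}$ by the function $K_\nu(z)$ in Eq. (\ref{K}). We write $L(z)=1-K_\nu(z)$, so that $L(0)=-\kappa<0$. For $s>0$,
\begin{equation*}
\frac{d\ln K_\nu(is)}{ds}=\nu\coth\nu s-\frac1s-\frac\pi2\tanh\frac{\pi s}{2}<0,
\end{equation*}
because $\coth y-1/y<\tanh y$ and $\nu<\pi/2$. The only zeros of $L$ on the imaginary axis are therefore $\pm is_0$, and they are simple.

\noindent\textbf{Lower bound.} Let $\rho$ be the atom-molecule distance. On $s$ waves, the right side of Eq. (\ref{STM}) at $\nu=\pi/2$ is the operator $1/\rho$. In terms of the Fourier transform $\hat\phi(s)$ of $\phi(t)$, and up to a common positive factor,
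\begin{align*}
\langle f|A|f\rangle&=\cos\nu\int L(is)|\hat\phi|^2ds,\\
\langle f|\rho^{-1}|f\rangle&=\int Y(s)|\hat\phi|^2ds,
\end{align*}
where $Y(s)=\tanh(\pi s/2)/s\le\pi/2$. The ratio $K_\nu(is)/Y(s)$ is proportional to $\sinh(\nu s)/\sinh(\pi s/2)$ and is largest at $s=0$. Thus $K_\nu(is)\le2(1+\kappa)Y/\pi$. Together with $1\ge2Y/\pi$, this gives $L(is)\ge-2\kappa Y/\pi$, and so
\begin{equation*}
A+R^*H_c\ge R^*p^2\cos^2\nu-\frac{2\kappa\cos\nu}{\pi\rho}.
\end{equation*}
Repulsive potentials increase $H_c$ and $-H_o^{-1}$, so they preserve this inequality. The right side has the hydrogen levels $-\kappa^2/(\pi^2n^2R^*)$, and Eq. (\ref{bound}) follows by the min-max principle. A hydrogen-like spectrum at large mass ratio was found earlier in Ref. \cite{Tignone}.

\noindent\textbf{Regular solution.} At $x=0$, a Laplace transform turns Eq. (\ref{line}) into a difference equation, as in Refs. \cite{Mora,Tignone,Endo}. We need its solution in the following form. Write
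\begin{equation*}
L(z)=\frac{z^2+s_0^2}{z^2-1}F(z).
\end{equation*}
The function $F$ is even and analytic for $|\mathrm{Re}\,z|<3$. On the imaginary axis it is positive, with $F(is)=1+O(s^{-2})$. For $0<\mathrm{Re}\,z<1$, define
\begin{equation*}
\ln G(z)=-\frac12\int_{-\infty}^\infty\ln F(is)\,\cot\pi(z-is)\,ds.
\end{equation*}
Since the cotangent is odd and periodic, $G(z)G(1-z)=1$. Its pole makes the boundary values on the two edges of the strip satisfy $G(z+1)=F(z)G(z)$. This relation continues $G$ analytically beyond $\mathrm{Re}\,z=2$, and slightly to the left of the imaginary axis. The function
\begin{equation}
\Phi(z)=\frac{\Gamma(z+is_0)\Gamma(z-is_0)\Gamma(2-z)}{\Gamma(1+z)}G(z)
\label{Phi}
\end{equation}
is then analytic for $0<\mathrm{Re}\,z<2$ and decays exponentially along vertical lines. The recurrence and reflection formulas for $\Gamma$ give
\begin{align}
\Phi(z+1)&=-L(z)\Phi(z),\label{rec}\\
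\Phi(z)\Phi(1-z)&=\frac{2\pi^2}{\cosh2\pi s_0-\cos2\pi z}.\label{refl}
\end{align}
In particular, $\Phi(1)=\kappa\Phi(0)$.

All contour integrals below run upward along $\mathrm{Re}\,z=1/2$. Let
\begin{equation*}
\phi_r(t)=\int\frac{dz}{2\pi i}\Phi(z)e^{-zt}.
\end{equation*}
Equation (\ref{rec}) and a contour shift by one unit show that $(L+e^t)\phi_r=0$. The pole at $z=2$ gives $\phi_r\propto e^{-2t}$ as $t\to\infty$. The poles at $\pm is_0$ give $\phi_r\to2|r|\cos(s_0t-\theta)$ as $t\to-\infty$, where
\begin{equation}
r=|r|e^{i\theta}=\frac{\Gamma(2is_0)\Gamma(2-is_0)}{\Gamma(1+is_0)}G(is_0).
\label{theta}
\end{equation}
This regular solution is unique up to a factor. Indeed, the transform of any other, divided by $\Phi$, is entire, has period one, and grows more slowly than $e^{2\pi|\mathrm{Im}\,z|}$, so it is constant.

\noindent\textbf{Atom-molecule interaction.} A contact interaction adds a constant to Eq. (\ref{STM}), and hence a source proportional to $e^t$ to Eq. (\ref{line}). To solve this equation at $x=0$, define
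\begin{equation*}
I(t)=\int\frac{dz}{2\pi i}\,\pi\cot(\pi z)\,\Phi(z)e^{-zt}.
\end{equation*}
The contour shift now crosses a pole at $z=1$, so $(L+e^t)I=-\Phi(1)$. Since $L$ multiplies a constant by $-\kappa$, the function $\phi_s=1-I/\Phi(0)$ obeys $(L+e^t)\phi_s=e^t$. The pole at $z=1$ gives $\phi_s\simeq1+\kappa e^{-t}$ as $t\to\infty$. The poles at $0$ and $\pm is_0$ give
\begin{equation*}
\phi_s\to\frac{2\pi|r|\coth\pi s_0}{\Phi(0)}\sin(s_0t-\theta)
\end{equation*}
as $t\to-\infty$. In this limit, the general solution $\phi=\phi_s+c\phi_r$ is proportional to $\cos(s_0t-\theta+\delta)$, with
\begin{equation}
\cot\delta=-c\,\Phi(0)\,\frac{\tanh\pi s_0}{\pi}.
\label{cdelta}
\end{equation}

The constant $c$ is fixed at $\rho\ll R^*$, where $R^*H_c$ dominates Eq. (\ref{eig}). Outside the range of the potentials, $f\propto1/\rho-1/a_\mathrm{am}$ at leading order in $1/R^*$. The term $\kappa e^{-t}$ adds a logarithm at the next order, as in scattering of charged particles \cite{Bethe}. In momentum space the boundary condition is
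\begin{equation}
\lim_{P\to\infty}\left[\frac2\pi\int_0^P(\phi-1)\,dp-\gamma\ln P\ell\right]=-\frac1{a_\mathrm{am}},
\label{BP}
\end{equation}
where $\gamma=2\kappa/(\pi R^*\cos\nu)$. The length $\ell$ is set by the first-order effect of $A$ at short distance. It is independent of $R^*$ because $A$ and $H_c$ are.

Both integrals needed in Eq. (\ref{BP}) follow from the transforms. First, $\int\phi_re^tdt=\Phi(1)$. Second,
\begin{equation*}
\int_{-\infty}^TIe^tdt=\int\frac{dz}{2\pi i}\,\pi\cot(\pi z)\,\Phi(z)\frac{e^{(1-z)T}}{1-z}.
\end{equation*}
For large $T$, the double pole at $z=1$ gives $\Phi'(1)-T\Phi(1)$ up to a vanishing remainder. With $T=\ln(R^*P\cos\nu)$, Eq. (\ref{BP}) becomes
\begin{equation*}
-c\,\Phi(0)=\frac1{\gamma a_\mathrm{am}}+\ln\frac{R^*}{b},\qquad
b=\frac{\ell\,e^{\Phi'(1)/\Phi(1)}}{\cos\nu}.
\end{equation*}
Substituting into Eq. (\ref{cdelta}) gives Eq. (\ref{cot}).

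We now restore $x$, with $xR^*\ll1$. For $q\ll1/R^*$ the term $e^t$ in Eq. (\ref{line}) is negligible. Since $L(z)$ is even, the normalizable solution there is $\phi_r(\ln(x/q))$. In the region $x\ll q\ll1/R^*$, it is proportional to $\cos[s_0\ln(q/x)+\theta]$, and it must match $\cos[s_0\ln(R^*q)-\theta+\delta]$. This requires $-s_0\ln(xR^*)=k\pi+\delta-2\theta$, which is Eq. (\ref{ladder}).

Differentiating Eq. (\ref{cot}) gives $d\cot\delta/d\ln R^*=\cot\delta-\Lambda$. Hence
\begin{equation*}
\frac{d\delta}{d\ln R^*}=\frac12\left(\Lambda-\Lambda\cos2\delta-\sin2\delta\right).
\end{equation*}
As $a_\mathrm{am}$ varies, $\delta$ takes every value modulo $\pi$. The minimum of the right side is $(\Lambda-\sqrt{1+\Lambda^2})/2$, which gives Eq. (\ref{slope}).

\noindent\textbf{First-order corrections.} The ladder is fixed at momenta of order $1/R^*$, so we use the usual low-energy expansion of short-range interactions. At first order, these enter only through the three scattering lengths and the replacement of $R^*$ by $R_e$, which we make from here on. The remaining momentum dependence of the form factor and of the potentials enters at higher order.

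In the unperturbed problem, dimensional analysis gives $x_n\propto1/R_e$. Equation (\ref{sum}) then gives $x_n=R_e\langle q^2\rangle$ for normalized $f_n$. Adding a small operator $V$ to the left side of Eq. (\ref{eig}) thus gives
\begin{equation}
-\frac{\Delta x_n}{x_n}=\frac{\langle V\rangle}{R_e\langle q^2\rangle},\qquad
\langle q^2\rangle=\frac{\cos^2\nu}{2\pi^2}\int\phi^2dp.
\label{pert}
\end{equation}
For large $n$, this is the fractional change of $a_-$. The integrals are dominated by $q\sim1/R_e$, where $\phi\propto\phi_r$. By Parseval's theorem and Eq. (\ref{refl}),
\begin{equation}
\int\phi_r^2e^tdt=\int\frac{ds}{2\pi}\left|\Phi(\tfrac12+is)\right|^2=\frac{2\pi s_0}{\sinh2\pi s_0}.
\label{norm}
\end{equation}
The normalized integrand is the weight $w(s)$ of Eq. (\ref{w}).

Background scattering gives the energy-dependent scattering length $a_\mathrm{bg}-1/X$ at energy $-q^2$, where $X=x+R_eq^2$. The term $X$ in Eq. (\ref{STM}) is therefore replaced by $X/(1-a_\mathrm{bg}X)$. For $x\to0$ this gives $V=a_\mathrm{bg}R_e^2q^4$, so
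\begin{equation*}
c_\mathrm{bg}=\frac{\int\phi_r^2e^{3t}dt}{\int\phi_r^2e^tdt}.
\end{equation*}
Using $e^t\phi_r=-L\phi_r$ and Parseval's theorem yields Eq. (\ref{cbg}).

The atom-molecule pseudopotential gives $V=4\pi R_ea_\mathrm{am}\cos^2\!\nu\,\delta^3(\boldsymbol\rho)$. The wave function at $\rho=0$ is $\Phi(1)/(2\pi^2R_e\cos\nu)$. Equations (\ref{rec}) and (\ref{refl}) at $z=0$ give $\Phi(1)^2=\kappa\pi^2/\sinh^2\pi s_0$. Equations (\ref{pert}) and (\ref{norm}) then give $c_\mathrm{am}=C/s_0$. This agrees with the expansion of Eq. (\ref{cot}), which we obtained by a different route.

The boson-boson pseudopotential has strength $4\pi a_\mathrm{BB}/M$. In our units $1/M=u^2$, with $u=2\sin\nu'$. For boson momenta $\mathbf p$ and $\mathbf p'$, the open-channel wave function $H_0^{-1}Wf$ is
\begin{equation*}
\frac{1}{\sqrt2}\,\frac{f(p)+f(p')}{p^2+p'^2+2\sin\nu\,\mathbf p\cdot\mathbf p'}.
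\end{equation*}
Its value at zero boson separation and total boson momentum $\mathbf Q$ is
\begin{align*}
\psi(Q)&=\sqrt2\int\frac{d^3p}{(2\pi)^3}\frac{f(p)}{Q^2+u^2p^2-u^2\,\mathbf Q\cdot\mathbf p}\\
&=\frac{\sqrt2\cos\nu}{4\pi u^2Q}\,(K_{\nu'}\phi)\big|_{p=Q/u}.
\end{align*}
The second line uses Eq. (\ref{kernel}) and $\sin2\nu'=\cos\nu$. The first-order change in $A$ therefore has expectation value
\begin{align*}
\langle V\rangle&=16\pi^2u^2a_\mathrm{BB}\int\frac{d^3Q}{(2\pi)^3}\psi^2\\
&=\frac{a_\mathrm{BB}}{\sin\nu'}\frac{\cos^2\nu}{2\pi^2}\int(K_{\nu'}\phi)^2dp.
\end{align*}
Equation (\ref{pert}) and Parseval's theorem give Eq. (\ref{cBB}).

\onecolumngrid

\section*{Supplemental Material}

\textbf{Coefficients for Li-Cs.} The mass ratio $M/m=22.095$ gives $\nu=1.2754$, $\cos\nu=0.2911$, $\nu'=0.1477$, $\kappa=3.580$, and $s_0=1.983$. Thus $C=24.6$ and $c_\mathrm{am}=12.4$. The remaining constants can be evaluated by hand.

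For $c_\mathrm{BB}$, we use
\begin{equation*}
\left|K_{\nu'}(\tfrac12+is)\right|^2=\frac{4(\cosh2\nu's-\cos\nu')}{\cos^2\nu\,(s^2+\tfrac14)\cosh\pi s}\simeq\frac{8\nu'^2}{\cos^2\nu\,\cosh\pi s},\qquad
\int\frac{w(s)\,ds}{\cosh\pi s}=\frac{\tanh(\pi s_0/2)}{2s_0}.
\end{equation*}
The leading relative correction to the integrand is $\nu'^2(s^2-\frac14)/3$, which changes the integral by much less than 1\%. We obtain $c_\mathrm{BB}=3.5$.

For $c_\mathrm{bg}$, the function $|1-K_\nu(\frac12+is)|^2$ takes the values 25.47, 19.38, 10.44, 5.04, 2.35, 1.07, 0.48, 0.23, and 0.14 at $s=0,0.25,\dots,2$. The weight $w$ cuts off the integral beyond $s_0$. The integrand is analytic for $|\mathrm{Im}\,s|<1/2$, so the trapezoidal rule converges exponentially, and it gives $c_\mathrm{bg}=6.5$.

The background scattering length in Table \ref{table1} is the sum of the global value $-30~a_0$ and the contribution $-1{,}741~a_0\,\mathrm{G}/(49.8~\mathrm{G})=-35~a_0$ of the 843 G resonance. These parameters, $r_e=-1{,}541~a_0$, and $s_\mathrm{res}=0.05$ are from Ref. \cite{Li}. The preprint of Ref. \cite{Johansen} lists $s_\mathrm{res}=0.02$.

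\textbf{Phase of the ladder.} The phase of $G$ in Eq. (\ref{theta}) is the principal value integral
\begin{equation*}
\arg G(is_0)=\frac12\,\mathrm{P}\!\int_{-\infty}^\infty\ln F(is)\,\coth\pi(s_0-s)\,ds.
\end{equation*}
For Li-Cs it equals $-0.143$, and the Gamma functions contribute $0.923-\pi/2$. Only $\theta$ modulo $\pi/2$ matters, so we may take $\theta=0.78$, which gives $a_-=-10.8\,R_e$ at $k=2$. As a check, three identical bosons are described by Eq. (\ref{line}) with $\nu=\pi/6$ and $K_\nu$ doubled. The two contributions are then $0.33$ and $-0.05-\pi/2$, giving $a_-=-0.57\,\lambda^kR^*$. This agrees with the known value $-0.568\,\lambda^kR^*$ \cite{Gogolin}.

\twocolumngrid

\end{document}
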